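\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sf}{\mathbb{S}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Hv}{\mathcal{H}}
\newcommand{\e}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Homology vanishing for pinched submanifolds]
{A short proof of the homology vanishing theorem for pinched submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Onti and Vlachos on the Betti numbers of
submanifolds with pinched second fundamental form. It works in every codimension at once,
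diagonalizes no shape operator, and quotes no curvature estimate. The same computation
sharpens the bounds on the Betti numbers and gives an explicit constant in the integral
inequality for the Bochner operator.
\end{abstract}

\maketitle

\section{Introduction}

How much topology can a submanifold have if its second fundamental form is small? The
question goes back to Simons \cite{Si} and to Lawson and Simons \cite{LS}, who studied
submanifolds of spheres. When the ambient curvature is not constant, it can be approached
through harmonic forms, as Savo \cite{Sa} showed.

Let $f\colon M^n\to\tilde M$ be an isometric immersion with second fundamental form
$\alpha$. We write $S=\|\alpha\|^2$, $\Hv=(\tr\alpha)/n$ and $H=\|\Hv\|$, and we let
$\Phi=\alpha-\ip{\cdot}{\cdot}\Hv$ be the traceless part of $\alpha$. If the curvature
operator of $\tilde M$ is at least $c$, the relevant pinching condition is
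\begin{equation}\label{pinch}
S\leq a(n,p,H,c),
\end{equation}
where $1\leq p\leq n/2$ and
$$
a(n,p,H,c)=nc+\frac{n^3H^2}{2p(n-p)}-\frac{n|n-2p|H}{2p(n-p)}\sqrt{n^2H^2+4p(n-p)c}.
$$
Equality holds, with $c=1$, for the tori
$\Sf^p(r)\times\Sf^{n-p}(\sqrt{1-r^2})\subset\Sf^{n+1}$ with $r^2\geq p/n$.
Onti and Vlachos \cite[Th.~1]{OV} proved that \eqref{pinch} controls the Betti numbers in
all degrees from $p$ to $n-p$. For ambient space forms, further rigidity results were later
obtained by Vlachos \cite{V}.

The substance of the theorem is a pointwise lower bound for the Bochner operator
$\B^{[q]}$, the curvature term in the Weitzenb\"ock formula on $q$-forms. This bound is due
to Savo \cite{Sa} for hypersurfaces and to Cui and Sun \cite{CS} in general. The proof in
\cite{OV} starts from Savo's splitting of $\B^{[q]}$ and his list of eigenvalues of the
extrinsic part, and estimates these eigenvalues case by case. Chen and Ge \cite{CG} sum the
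eigenvalue estimate over a normal frame, and Colombo and Onti \cite{CO} rederive the
splitting by diagonalizing each shape operator. The work closest to ours is \cite{CS}.
There the ambient term is bounded by a theorem of Gallot and Meyer \cite{GM}, and the
extrinsic term is evaluated by a chain of identities in the exterior algebra. What remains
is a norm estimate, which is reduced to codimension one and quoted from Raulot and Savo
\cite{RS}.

The aim of this paper is to replace these ingredients by two short observations.
First, after one reordering of the exterior and interior products in $\B^{[q]}$, one of the
two quadratic terms of the Gauss equation vanishes by symmetry and the other is an inner
product. This evaluates the extrinsic term and the contribution of $c$ together. Second, the
norm estimate follows in any codimension from expanding one sum of squares. No eigenvalues,
multi-indices or normal frames occur in the resulting proof. Its only outside inputs are the
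Gauss equation, the Weitzenb\"ock formula and the Hodge theorem.

\section{The results}

All manifolds are connected and without boundary. They need not be orientable. The main
result is \cite[Th.~1]{OV}, with part (iii) stated for every degree in the range.

\begin{theorem}\label{main}
Let $f\colon M^n\to\tilde M$, $n\geq3$, be an isometric immersion of a compact manifold,
and let the curvature operator of $\tilde M$ be at least a constant $c$. Assume that
$H^2+c\geq0$ and that \eqref{pinch} holds for some $1\leq p\leq n/2$. Then, for each
$p\leq q\leq n-p$, all harmonic $q$-forms are parallel and the following hold:
\begin{enumerate}[(i)]
\item $b_q(M)\leq\binom nq$.
\item If \eqref{pinch} is strict somewhere, then $b_q(M)=0$. For $p=1$ this says that
$H^i(M;\R)=0$ for all $1\leq i\leq n-1$.
\item If $b_q(M)>0$, then \eqref{pinch} is an equality at every point, and $M$ carries a
nonzero parallel $q$-form.
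\end{enumerate}
\end{theorem}

The argument also gives the local statement \cite[Th.~2]{OV}.

\begin{theorem}\label{local}
Let $f\colon M^n\to\tilde M$, $n\geq3$, be an isometric immersion, where the curvature
operator of $\tilde M$ is at least $c$ and $H^2+c\geq0$. If $M$ has a nonzero harmonic
$p$-form of constant length, $1\leq p\leq n-1$, then $S\geq a(n,p,H,c)$ everywhere.
\end{theorem}

The next two results are by-products and play no role in the proofs of the first two.
The binomial bound in Theorem \ref{main} is attained by a totally geodesic flat torus in a
flat torus, where $H^2+c\equiv0$. Otherwise it can be improved.

\begin{corollary}\label{cor}
In Theorem \ref{main}, suppose that $H^2+c>0$ at some point. Then $b_q(M)\leq1$ for
$p\leq q\leq n-p$ with $q\neq n/2$, and $b_{n/2}(M)\leq2$ if $n$ is even.
\end{corollary}

The tori of the introduction attain these bounds for $q=p$. Finally, we recover the integral
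inequality of \cite[Th.~11]{OV}, whose constant was obtained there by a compactness argument.

\begin{theorem}\label{integral}
Let $f\colon M^n\to\R^{n+m}$, $n\geq4$, be an isometric immersion of a compact manifold, let
$1\leq p<n/2$, and let $\varrho_p$ be the least eigenvalue of $\B^{[p]}$. Put
\begin{gather*}
F=\frac{p(n-p)}{n}\Big(nH^2-\frac{n(n-2p)}{\sqrt{np(n-p)}}H\|\Phi\|-\|\Phi\|^2\Big),\\
C=\Big(\frac{p^2}{n+1}\Big)^{n/2}\frac{\Vol(\Sf^{n+m-1})}{\Vol(\Sf^{m-1})}.
\end{gather*}
Then, for every field $\mathbb F$,
$$
\int_M|\varrho_p-F|^{n/2}\,dM\geq C\sum_{p<i<n-p}b_i(M;\mathbb F).
$$
If the integral is smaller than $C$, then $M$ is homotopy equivalent to a CW-complex without
cells in the dimensions $p<i<n-p$.
\end{theorem}

\section{Algebraic preliminaries}\label{alg}

Let $(V,g)$ be a Euclidean space with orthonormal basis $e_1,\dots,e_n$ and dual basis
$\theta_1,\dots,\theta_n$. Let $\e_i$ be exterior multiplication by $\theta_i$, and let
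$\iota_i$ be its adjoint, contraction with $e_i$. These operators satisfy
\begin{equation}\label{car}
\e_i\iota_j+\iota_j\e_i=\delta_{ij},\qquad \iota_i\iota_j=-\iota_j\iota_i,
\end{equation}
and on $q$-forms
\begin{equation}\label{number}
\sum_i\e_i\iota_i=q,\qquad \sum_i\iota_i\e_i=n-q.
\end{equation}

Fix a unit $q$-form $\omega$ with $1\leq q\leq n-1$. For a symmetric bilinear form $T$ on
$\Lambda^2V$, with components $T_{ijkl}=T(e_i\wedge e_j,e_k\wedge e_l)$, set
$$
Q(T)=\sum_{i,j,k,l}T_{ijkl}\ip{\e_j\iota_i\e_k\iota_l\,\omega}{\omega}.
$$
To a symmetric bilinear form $\beta$ on $V$ with values in a Euclidean space $W$ we attach
its Gauss tensor
$$
(G_\beta)_{ijkl}=\ip{\beta_{ik}}{\beta_{jl}}-\ip{\beta_{il}}{\beta_{jk}}
$$
and two elements of $W\otimes\Lambda^qV^*$,
$$
\beta^+=\sum_{i,j}\beta_{ij}\otimes\e_i\iota_j\omega,\qquad
\beta^-=\sum_{i,j}\beta_{ij}\otimes\iota_i\e_j\omega.
$$
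None of these objects depends on the basis. By \eqref{car} and \eqref{number},
\begin{equation}\label{pm}
\beta^++\beta^-=(\tr\beta)\otimes\omega,\qquad g^+=q\,\omega,\qquad g^-=(n-q)\,\omega.
\end{equation}

Part (i) of the first lemma is classical \cite{GM}. Part (ii) is Savo's formula for the
extrinsic term \cite[Th.~1]{Sa}, written in factored form.

\begin{lemma}\label{lemQ}
\begin{enumerate}[(i)]
\item If $T$ is positive semidefinite, then $Q(T)\geq0$.
\item $Q(G_\beta)=\ip{\beta^+}{\beta^-}$. In particular, $Q(G_g)=q(n-q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) With $\omega_{ij}=(\e_i\iota_j-\e_j\iota_i)\omega$ we have
$Q(T)=\sum_{i<j,\,k<l}T_{ijkl}\ip{\omega_{ij}}{\omega_{kl}}$. This is the trace of the
product of $T$ with a Gram matrix, so it is nonnegative.

(ii) Only terms with $k\neq l$ contribute to $Q$, and for these \eqref{car} gives
$\e_j\iota_i\e_k\iota_l=\e_j\iota_l\iota_i\e_k$. Hence
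$$
Q(G_\beta)=\sum_{i,j,k,l}\big(\ip{\beta_{ik}}{\beta_{jl}}-\ip{\beta_{il}}{\beta_{jk}}\big)
\ip{\e_j\iota_l\iota_i\e_k\,\omega}{\omega}.
$$
The second term sums to zero, because $\beta_{il}$ is symmetric in $i,l$ and
$\iota_l\iota_i$ is skew. The first term sums to $\ip{\beta^+}{\beta^-}$, because
$\ip{\e_j\iota_l\iota_i\e_k\omega}{\omega}=\ip{\e_l\iota_j\omega}{\iota_i\e_k\omega}$.
\end{proof}

The second lemma is the norm estimate used in \cite{CS}. We prove it by the orthogonal
projection that is familiar from the comparison of $\|\nabla\omega\|$ with $\|d\omega\|$
and $\|\delta\omega\|$ in \cite{GM}.

\begin{lemma}\label{lemN}
If $\tr\beta=0$, then $\|\beta^+\|^2\leq\dfrac{q(n-q)}{n}\|\beta\|^2$.
\end{lemma}

\begin{proof}
Put $\varphi_i=\sum_j\beta_{ij}\otimes\iota_j\omega$ and
$\psi_i=\sum_j\beta_{ij}\otimes\e_j\omega$. By \eqref{pm},
$$
\sum_i\e_i\varphi_i=\beta^+,\qquad \sum_i\iota_i\psi_i=\beta^-=-\beta^+.
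$$
By \eqref{car}, $\ip{\iota_j\omega}{\iota_k\omega}+\ip{\e_j\omega}{\e_k\omega}=\delta_{jk}$,
so that $\sum_i(\|\varphi_i\|^2+\|\psi_i\|^2)=\|\beta\|^2$. Expanding the squares with
\eqref{number}, we obtain
\begin{equation}\label{squares}
\sum_i\Big\|\varphi_i-\frac{\iota_i\beta^+}{q}\Big\|^2
+\sum_i\Big\|\psi_i+\frac{\e_i\beta^+}{n-q}\Big\|^2
=\|\beta\|^2-\frac{\|\beta^+\|^2}{q}-\frac{\|\beta^+\|^2}{n-q}.
\end{equation}
The left side is nonnegative, and the claim follows.
\end{proof}

\section{Pinched submanifolds}

Let $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$. The numbers
$R_{ijkl}=\ip{R(e_i,e_j)e_l}{e_k}$ are the components of the curvature operator of $M$, and
$R(e_i,e_j)$ acts on forms as $\sum_{k,l}R_{ijkl}\e_k\iota_l$. The Weitzenb\"ock formula
(see \cite[Ch.~9]{P}) reads
$$
\Delta=\nabla^*\nabla+\B^{[q]},\qquad \B^{[q]}=\sum_{i,j}\e_j\iota_iR(e_i,e_j).
$$
Thus $\ip{\B^{[q]}\omega}{\omega}=Q(R)$ for a unit $q$-form $\omega$ at a point, and every
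harmonic $q$-form satisfies
\begin{equation}\label{bochner}
0=\tfrac12\Delta\|\omega\|^2+\|\nabla\omega\|^2+\ip{\B^{[q]}\omega}{\omega}.
\end{equation}
For $1\leq q\leq n-1$ we set
$$
\sigma=\frac{\|\Phi\|}{\sqrt n},\qquad
\gamma_q=\frac{|n-2q|}{2\sqrt{q(n-q)}},\qquad
P_q=H^2+c-2\gamma_qH\sigma-\sigma^2.
$$
The following is the estimate of \cite{Sa,CS,OV}. The expansion \eqref{expand} in its proof
appears in \cite{CS}.

\begin{proposition}\label{est}
If the curvature operator of $\tilde M$ is at least $c$, then every $q$-form on $M$ satisfies
\begin{equation}\label{lower}
\ip{\B^{[q]}\omega}{\omega}\geq q(n-q)P_q\|\omega\|^2.
\end{equation}
\end{proposition}

\begin{proof}
Work at a point $x$, with $\|\omega\|=1$. By the Gauss equation, $R-cG_g-G_\alpha$ is
positive semidefinite on $\Lambda^2T_xM$. Lemma \ref{lemQ} therefore gives
$Q(R)\geq q(n-q)c+Q(G_\alpha)$. By \eqref{pm}, $\alpha^+=q\,\Hv\otimes\omega+\Phi^+$ and
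$\alpha^-=(n-q)\Hv\otimes\omega-\Phi^+$, so
\begin{equation}\label{expand}
Q(G_\alpha)=\ip{\alpha^+}{\alpha^-}
=q(n-q)H^2+(n-2q)\ip{\Hv\otimes\omega}{\Phi^+}-\|\Phi^+\|^2.
\end{equation}
Now apply the Cauchy--Schwarz inequality to the middle term, and use
$\|\Phi^+\|\leq\sqrt{q(n-q)}\,\sigma$ from Lemma \ref{lemN}.
\end{proof}

To compare $P_p$ with the pinching condition, assume $H^2+c\geq0$ and put
$\rho=\sqrt{(1+\gamma_p^2)H^2+c}$, so that $\rho\geq\gamma_pH$. From
$1+\gamma_p^2=n^2/(4p(n-p))$ and $S=n(H^2+\sigma^2)$ we get
$$
a(n,p,H,c)-S=n\big((\rho-\gamma_pH)^2-\sigma^2\big),\qquad
P_p=\rho^2-(\gamma_pH+\sigma)^2.
$$
Both expressions have the sign of $\rho-\gamma_pH-\sigma$, and hence
\begin{equation}\label{sign}
\operatorname{sign}\big(a(n,p,H,c)-S\big)=\operatorname{sign}P_p.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
Let $p\leq q\leq n-p$. Then $\gamma_q\leq\gamma_p$, and so $P_q\geq P_p\geq0$ by
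\eqref{sign}. For a harmonic $q$-form $\omega$, integrating \eqref{bochner} and using
\eqref{lower} gives
$$
0\geq\int_M\big(\|\nabla\omega\|^2+q(n-q)P_p\|\omega\|^2\big)\,dM.
$$
Hence $\omega$ is parallel and $P_p\|\omega\|^2\equiv0$. A parallel form is determined by
its value at one point, so the Hodge theorem yields (i). If $b_q(M)>0$, we may take
$\omega\neq0$. Then $\omega$ has no zeros, so $P_p\equiv0$, and \eqref{pinch} is an equality
everywhere by \eqref{sign}. This proves (iii), and (ii) follows by contraposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
For such a form, \eqref{bochner} gives $\ip{\B^{[p]}\omega}{\omega}\leq0$. Thus $P_p\leq0$
by \eqref{lower}, and \eqref{sign} applies.
\end{proof}

We turn to the by-products, for which we do diagonalize. Let $\omega$ be a unit $q$-form, and
let $A$ be a self-adjoint endomorphism of $V$, viewed as a real-valued bilinear form. Put
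$$
h=\frac{\tr A}{n},\quad \mathring A=A-hg,\quad z=\mathring A^+,\quad
u=h\omega+\frac zq,\quad v=h\omega-\frac{z}{n-q}.
$$
Choose the basis so that $Ae_i=\lambda_ie_i$. For $I=\{i_1<\dots<i_q\}$, a subscript $I$
denotes the coefficient of $\theta_{i_1}\wedge\dots\wedge\theta_{i_q}$ in a $q$-form.
For $\beta=\mathring A$, the forms on the left of \eqref{squares} are
$\iota_i(\lambda_i\omega-u)$ and $\e_i(\lambda_i\omega-v)$. That identity therefore becomes
\begin{equation}\label{diag}
\|\mathring A\|^2-\frac{n\|z\|^2}{q(n-q)}
=\sum_I\Big(\sum_{i\in I}(\lambda_i\omega_I-u_I)^2
+\sum_{j\notin I}(\lambda_j\omega_I-v_I)^2\Big).
\end{equation}
It yields the equality case of \cite[Prop.~16]{OV}.

\begin{proposition}\label{equal}
Suppose that a unit form $\omega$ gives equality in \eqref{lower} at a point. Let $A=A_\xi$
be the shape operator of a unit normal vector there, and let $\omega_I\neq0$.
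\begin{enumerate}[(i)]
\item The eigenvalues $\lambda_i$ are constant on $I$ and on its complement.
\item If $q<n/2$ and the eigenvalue on the complement is zero, then $A_\xi=0$.
\item If $q<n/2$, $H\neq0$ and $\xi\perp\Hv$, then $A_\xi=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Equality in \eqref{lower} forces equality in Lemma \ref{lemN} for $\Phi$. Both sides of
that lemma are sums over an orthonormal basis of the normal space, so equality holds for
each $\mathring A_\xi$. Now \eqref{diag} gives (i), and the two eigenvalues are
$u_I/\omega_I$ and $v_I/\omega_I$.

If $H=0$, then $A_\xi$ is traceless and (ii) follows. If $H\neq0$ and $q<n/2$, equality in
the Cauchy--Schwarz inequality gives $\Phi^+=-t\,\Hv\otimes\omega$ with $t\geq0$. The two
eigenvalues are then $h(1-t/q)$ and $h(1+t/(n-q))$, where $h=\ip{\Hv}{\xi}$. This gives
(ii) and (iii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
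Suppose that $b_q(M)>0$, and let $H^2+c>0$ at $x$. Harmonic $q$-forms are parallel, so
$\ip{\B^{[q]}\omega}{\omega}=0$ for each of them. Since $P_q\geq0$, it follows that $P_q=0$
and that all of them give equality in \eqref{lower}. In particular $\sigma(x)>0$, so some
$A_\xi$ at $x$ is not a multiple of the identity. By Proposition \ref{equal}(i),
$\omega_I(x)\neq0$ only if $A_\xi$ has exactly two eigenspaces and $I$ indexes one of them.
There is at most one such $I$ if $q\neq n/2$, and there are at most two if $q=n/2$. Since
$\omega(x)$ determines $\omega$, the bounds follow.
\end{proof}

\section{The integral bound}

In this section $q=p<n/2$, $N=p(n-p)$ and $c=0$, so that $F=NP_p$. We keep the notation of
\eqref{diag}, put $s=\|\mathring A\|/\sqrt n$, and define
$$
D(A)=Q(G_A)-N\big(h^2-2\gamma_p|h|s-s^2\big).
$$
The expansion \eqref{expand}, applied to $A$, gives $D(A)=E+(n-2p)E'$, where
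$$
E=Ns^2-\|z\|^2,\qquad E'=\sqrt N|h|s+h\ip{\omega}{z}.
$$
By Lemma \ref{lemN}, $E\geq0$ and $E'\geq\max\{0,2h\ip{\omega}{z}\}$. In particular,
$D(A)\geq0$.

\begin{lemma}\label{det}
If $p<\operatorname{Index}A<n-p$, then $D(A)\geq\dfrac{p^2}{n+1}|\det A|^{2/n}$.
\end{lemma}

\begin{proof}
The complement of any $p$-element set $I$ carries both a negative and a nonnegative
eigenvalue. Hence $\lambda_j\omega_Iv_I\leq0$ for some $j\notin I$, and then
$(\lambda_j\omega_I-v_I)^2\geq v_I^2$. By \eqref{diag}, $N\|v\|^2\leq nE$. Expanding
$\|v\|^2$ and substituting $\|z\|^2=Ns^2-E$, we find
$$
Nh^2+p^2s^2=N\|v\|^2+\frac{p}{n-p}E+2ph\ip{\omega}{z}\leq(n+1)E+pE'\leq(n+1)D(A).
$$
The left side is at least $p^2(h^2+s^2)=p^2\|A\|^2/n$. By the inequality of arithmetic and
geometric means, this is at least $p^2|\det A|^{2/n}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{integral}]
At a point, let $\omega$ be a unit eigenform for $\varrho_p$. Complete a unit normal vector
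$\xi$ to an orthonormal basis $\xi_1,\dots,\xi_m$ of the normal space, and let $h_\nu,s_\nu$
correspond to $A_{\xi_\nu}$. We have $\varrho_p=\sum_\nu Q(G_{A_{\xi_\nu}})$,
$\sum_\nu h_\nu^2=H^2$ and $\sum_\nu s_\nu^2=\sigma^2$. Since
$\sum_\nu|h_\nu|s_\nu\leq H\sigma$, it follows that
$$
\varrho_p-F\geq\sum_\nu D(A_{\xi_\nu})\geq D(A_\xi).
$$
Let $U$ be the set of unit normal vectors with $p<\operatorname{Index}A_\xi<n-p$.
Lemma \ref{det} and integration over the unit normal bundle give
$$
\Vol(\Sf^{m-1})\int_M|\varrho_p-F|^{n/2}\,dM
\geq\Big(\frac{p^2}{n+1}\Big)^{n/2}\int_U|\det A_\xi|.
$$

We finish as in \cite{OV}. For almost every $w\in\Sf^{n+m-1}$, the height function
$\ip{f}{w}$ is a Morse function. Let $\mu(w)$ count its critical points of index strictly
between $p$ and $n-p$. The Hessian at a critical point is $A_w$, and the Gauss map of the
unit normal bundle has Jacobian $|\det A_\xi|$. The area formula thus gives
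$\int_U|\det A_\xi|=\int_{\Sf^{n+m-1}}\mu$. Consequently, $\int_M|\varrho_p-F|^{n/2}\,dM$
is at least $C$ times the mean value of $\mu$.

The weak Morse inequalities $\mu\geq\sum_{p<i<n-p}b_i(M;\mathbb F)$ now prove the first
claim. If the integral is smaller than $C$, then $\mu(w)=0$ for some Morse height function.
The second claim follows because $M$ is homotopy equivalent to a CW-complex with one $i$-cell
for each critical point of index $i$ \cite[Th.~3.5]{M}.
\end{proof}

\section{Concluding remarks}

(i) The ambient manifold enters the proof of Theorem \ref{main} only through the inequality
$Q(\tilde R)\geq q(n-q)c$, where $\tilde R$ is its curvature operator restricted to
$\Lambda^2TM$. That inequality may be assumed in place of the bound on the curvature
operator, as in \cite{CS,OV}, and $c$ may be any continuous function on $M$.

(ii) The results of \cite{OV} on submanifolds of space forms use the algebraic part of that
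paper only through its Proposition 16. Propositions \ref{est} and \ref{equal} supply that
statement. The remaining geometric arguments for those results are not reproved here.

(iii) We do not claim that the constant in Theorem \ref{integral} is optimal.

\begin{thebibliography}{99}

\bibitem{CG} N. Chen and J. Ge,
\emph{Cohomology vanishing theorems for free boundary submanifolds}, arXiv:2106.05793.

\bibitem{CO} G. Colombo and C.-R. Onti,
\emph{On $q$-convex hypersurfaces in Riemannian manifolds}, arXiv:2604.20695.

\bibitem{CS} Q. Cui and L. Sun,
\emph{Optimal lower eigenvalue estimates for Hodge-Laplacian and applications},
J. Differential Equations \textbf{266} (2019); arXiv:1704.00668.

\bibitem{GM} S. Gallot and D. Meyer,
\emph{Op\'erateur de courbure et laplacien des formes diff\'erentielles d'une vari\'et\'e
riemannienne}, J. Math. Pures Appl. \textbf{54} (1975), 259--284.

\bibitem{LS} H. B. Lawson and J. Simons,
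\emph{On stable currents and their application to global problems in real and complex
geometry}, Ann. of Math. \textbf{98} (1973), 427--450.

\bibitem{M} J. Milnor, \emph{Morse Theory}, Princeton University Press, 1963.

\bibitem{OV} C.-R. Onti and Th. Vlachos,
\emph{Homology vanishing theorems for pinched submanifolds},
J. Geom. Anal. \textbf{32} (2022); arXiv:2105.12716.

\bibitem{P} P. Petersen, \emph{Riemannian Geometry}, third edition, Springer, 2016.

\bibitem{RS} S. Raulot and A. Savo,
\emph{A Reilly formula and eigenvalue estimates for differential forms},
J. Geom. Anal. \textbf{21} (2011), 620--640.

\bibitem{Sa} A. Savo, \emph{The Bochner formula for isometric immersions},
Pacific J. Math. \textbf{272} (2014), 395--422.

\bibitem{Si} J. Simons, \emph{Minimal varieties in Riemannian manifolds},
Ann. of Math. \textbf{88} (1968), 62--105.

\bibitem{V} Th. Vlachos,
\emph{Geometric and topological rigidity of pinched submanifolds}, arXiv:2312.02876.

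\end{thebibliography}

\end{document}
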